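\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the depth of dead ends in two-step nilpotent groups, with a classification of the groups having deep pockets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
We determine the finitely generated two-step nilpotent groups which have dead ends of unbounded depth for every finite generating set. An infinite group $G$ in this class fails to have the property exactly when it maps onto $\Z$ with a kernel whose commutator subgroup has finite index in $[G,G]$. Thus the nonabelian free two-step groups have the property, while the Heisenberg groups of dimension at least five do not.

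We also show that every two-step group which is not virtually abelian has unbounded depth for some generating set. In both results, the largest depth in the ball of radius $n$ has order exactly $\sqrt n$.
\end{abstract}

\section{Introduction and main results}

Warshall proved in \cite{W2} that the discrete Heisenberg group $H_3(\Z)$ has dead ends of arbitrarily large depth, whichever finite generating set is used to measure length. Bagnoud and Bodart \cite{BB} reached the same conclusion in the higher Heisenberg groups $H_{2k+1}(\Z)$, but only for a special class of generating sets, called cubical-like. These results leave open the problem of deciding which nilpotent groups satisfy Warshall's theorem. To our knowledge, the answer was unknown even for $H_5(\Z)$ and for the free two-step group of rank three. We solve the problem for all groups of step two.

Let $G$ be an infinite group with a finite symmetric generating set $S$, and let $\ell_S$ be the word length. The \emph{depth} of $g\in G$ is
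\[
 \min\{\ell_S(h):\ \ell_S(gh)>\ell_S(g)\},
\]
and $g$ is a \emph{dead end} if its depth exceeds $1$. We write $D_S(n)$ for the largest depth of an element of length at most $n$. The pair $(G,S)$ has \emph{deep pockets} if $D_S$ is unbounded. The \emph{retreat depth} of $g$ is the least $k\geq0$ such that the Cayley graph contains a path from $g$ to infinity on which $\ell_S\geq\ell_S(g)-k$. All generating sets below are finite and symmetric.

Dead ends were introduced by Bogopol'skii \cite{Bog}, who showed that their depth is bounded in hyperbolic groups. It is also bounded in abelian groups, see \cite{Sun,Leh,W1}. Deep pockets were first found in lamplighter groups by Cleary and Taback \cite{CT}. Riley and Warshall \cite{RW} showed that their presence can depend on the generating set. They are an obstruction to the $\mathbb NG$-rationality of the complete growth series \cite{BB}.

Our main result is the following classification. The symbol $\asymp$ denotes equality up to positive multiplicative constants, which may depend on $G$ and $S$.

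\begin{theorem}\label{main}
Let $G$ be an infinite, finitely generated nilpotent group of step at most two. Consider the condition
\begin{equation}\label{K}
\text{there is an epimorphism $G\to\Z$ whose kernel $H$ satisfies }\ \bigl|[G,G]:[H,H]\bigr|<\infty .
\end{equation}
\begin{enumerate}[nosep,label=(\alph*)]
\item If \eqref{K} fails, then $D_S(n)\asymp\sqrt n$ for every generating set $S$.
\item If \eqref{K} holds, then $D_S$ is bounded for some generating set $S$.
\item If $[G,G]$ is infinite, then $D_S(n)\asymp\sqrt n$ for some generating set $S$. If $[G,G]$ is finite, then $D_S$ is bounded for every $S$.
\end{enumerate}
\end{theorem}

The last assertion is essentially the known abelian case and is included for completeness. For $H_3(\Z)$, the lower bound of order $\sqrt n$ follows from \cite{BB}. The upper bounds come from the next statement, whose second half was proved for $H_3(\Z)$ in \cite{W2}.

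\begin{theorem}\label{upper}
Let $G$ be as above and let $S$ be any generating set. There is $C$ such that $D_S(n)\leq C\sqrt n$ for all $n\geq1$, and every element has retreat depth at most $C$.
\end{theorem}

Condition \eqref{K} is easy to test in the Mal'cev completion. The torsion subgroup of $G$ is finite, and the quotient $\bar G$ by it is a cocompact lattice in a Lie group $\G=V\times W$ with law
\begin{equation}\label{law}
 (x,y)\cdot(x',y')=\bigl(x+x',\,y+y'+\tfrac12[x,x']\bigr).
\end{equation}
Here $V\neq0$ and $W$ are real vector spaces, and $[\cdot,\cdot]:V\times V\to W$ is bilinear and skew-symmetric, with image spanning $W$. Both spaces carry rational structures such that the points of $\bar G$ are rational and every rational point has a positive power in $\bar G$. We write $g\mapsto\bar g$ for the map $G\to\G$ and $\pi:\G\to V$ for the projection.

The kernels $H$ of the epimorphisms $G\to\Z$ correspond to the rational hyperplanes $U\subset V$, where $U$ is the span of $\pi(\bar H)$. Moreover $[\bar G,\bar G]$ is a lattice in $W$, and $[\bar H,\bar H]$ spans $[U,U]$. Therefore \eqref{K} is equivalent to
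\begin{equation}\label{U}
 [U,U]=W\quad\text{for some rational hyperplane }U\subset V.
\end{equation}
The equality $[U,U]=W$ is an open condition on $U$. Hence the word ``rational'' can be omitted, and the alternative between (a) and (b) depends only on $\G$.

\begin{remark}
The following examples illustrate the two cases.
\begin{enumerate}[nosep,label=(\roman*)]
\item The free two-step group of rank $r\geq2$ falls under (a). So does every group with $\dim V=r$ and $\dim W>\binom{r-1}{2}$.
\item Let $V$ have basis $a,b_1,\dots,b_k$, where $k\geq1$, the $b_i$ commute, and the $[a,b_i]$ form a basis of $W$. Then $\dim[U,U]\leq k-1$ for every hyperplane $U$, so (a) applies again.
\item The groups $H_{2k+1}(\Z)$ with $k\geq2$ fall under (b), since a symplectic space of dimension at least four has no isotropic hyperplane.
\item A direct product of two infinite groups in our class falls under (b). Indeed, take $U=\ker(\phi_1+\phi_2)$, where $\phi_i$ is a nonzero functional on the space $V_i$ of the $i$-th factor. Then $[U,U]\supset[\ker\phi_i,V_i]=W_i$. In particular $H_3(\Z)\times H_3(\Z)$ has a generating set of bounded depth, although neither factor has one.
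\end{enumerate}
\end{remark}

We work with words having real exponents, which compute $\ell_S$ up to a bounded error by a theorem of Stoll \cite{St}. The value of such a word is given by a multiexponential map. Openness properties of these maps were used for horizontally convex sets in \cite{CK,Mo}. Here we keep the letters fixed and vary only the exponents, so that length is a linear function. If \eqref{U} fails, this restricted map is a submersion at every shortest word representing a generic point of $W$. The length is then bounded above by a smooth function near that point, and the symmetry $x\mapsto-x$ removes the linear term in $x$. This gives (a).

For (b) we must be able to increase the length at a definite rate from every point. We choose generators approximating a thin lens with a sharp rim in $U$. A geodesic for this choice is either almost straight, or turns in enough directions to allow cheap corrections in $W$. In the first case we gain length by moving forward, and in the second by moving away from $U$. Both arguments use the step-two assumption in an essential way, and we do not obtain a classification in higher step.

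Section~\ref{polygons} collects the facts on real words and proves Theorem~\ref{upper}. In Section~\ref{deep} we construct dead ends and prove parts (a) and (c) of Theorem~\ref{main}. Part (b) is proved in Section~\ref{bounded}.

\section{Polygons, word length and fine polytopes}\label{polygons}

\subsection{Polygons and geodesics}

In this subsection $\G$ is any group of the form \eqref{law}. We fix Euclidean norms $|\cdot|$ on $V$ and $W$, and we identify $v\in V$ with $(v,0)$. The maps $\delta_\lambda(x,y)=(\lambda x,\lambda^2y)$, $\lambda\neq0$, are automorphisms. The letters $c,C$ denote positive constants which may change from line to line.

For $u_1,\dots,u_p\in V$ put
\begin{equation}\label{Gamma}
 \Gamma(u_1,\dots,u_p):=u_1\cdots u_p=\Bigl(\sum_i u_i,\ \frac12\sum_{i<j}[u_i,u_j]\Bigr).
\end{equation}
For $b,w\in V$, direct computation gives
\begin{gather}
 (-b)\cdot(x,y)\cdot b=(x,y+[x,b]),\label{conj}\\
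 \Gamma(u_1,\dots,u_i+w,\dots,u_p)=\Gamma(u_1,\dots,u_p)\cdot w\cdot(0,[w,r_i]),
 \qquad r_i:=\frac{u_i}2+\sum_{j>i}u_j.\label{vary}
\end{gather}

Let $\Sigma\subset\G$ be a finite symmetric set such that $\pi(\Sigma)$ spans $V$. A \emph{$\Sigma$-polygon} is a product $(t_1s_1)\cdots(t_ps_p)$ with $s_i\in\Sigma$ and $t_i>0$, where $ts$ is the scalar multiple in $V\times W$. Its \emph{sides} are the $t_is_i$, its \emph{directions} are the $s_i$, and its \emph{length} is $\sum t_i$. If $s_i=(v_i,w_i)$, its endpoint is
\begin{equation}\label{endpoint}
 \Gamma(t_1v_1,\dots,t_pv_p)\cdot\Bigl(0,\sum_i t_iw_i\Bigr).
\end{equation}
Let $\rho_\Sigma(g)$ be the infimum of the lengths of the $\Sigma$-polygons with endpoint $g$. This function is subadditive and invariant under inversion. Write elements of $W$ as products of commutators, and use \eqref{endpoint}, to obtain
\begin{equation}\label{box}
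 \rho_\Sigma(0,y)\leq C|y|^{1/2},\qquad 1+\rho_\Sigma(x,y)\asymp1+|x|+|y|^{1/2}.
\end{equation}

By a \emph{polytope} we mean a convex polytope $P=-P\subset V$ with nonempty interior. Let $\|\cdot\|$ be the norm with unit ball $P$, and let $d=d_P$ be the function $\rho_\Sigma$ associated with the set $\Sigma$ of vertices of $P$. Then $d(\delta_\lambda g)=|\lambda|d(g)$, so $d(x,y)\asymp|x|+|y|^{1/2}$. In particular, $d$ is continuous and has compact sublevel sets. A \emph{geodesic} to $g$ is a polygon with endpoint $g$ and length $d(g)$ whose directions are vertices of $P$.

Part (ii) of the next lemma goes back to Stoll \cite{St}. Part (iii) is an elementary case of the corner-cutting method of Leonardi and Monti \cite{LM}. We include the short proofs.

\begin{lemma}\label{geo}
Let $P$ be a polytope with $k$ vertices, and put $p_0=k(\dim W+1)$.
\begin{enumerate}[nosep,label=(\roman*)]
\item We have $d(x,y)\geq\|x\|$, and $d(u_1\cdots u_p)\leq\sum\|u_i\|$ for all $u_i\in V$.
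\item Every point is the endpoint of a geodesic with at most $p_0$ sides. The function $d$ is semialgebraic.
\item Consecutive directions $v,v'$ of a geodesic satisfy $\|v+v'\|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality is clear. For the second, write $u\in V$ as $\sum_{j\leq q}2a_jv_j$, where the $v_j$ are vertices, $a_j>0$ and $\sum2a_j=\|u\|$. The second component of \eqref{Gamma} changes sign when the order of the factors is reversed. Hence the palindrome $(a_1v_1)\cdots(a_qv_q)\cdot(a_qv_q)\cdots(a_1v_1)$ has endpoint $u$. Thus $d(u)\leq\|u\|$, and subadditivity gives the claim.

(ii) Suppose that a vertex $v$ is the direction of more than $\dim W+1$ sides of a polygon. Since $[v,v]=0$, the endpoint is an affine function of the lengths of these sides. There is therefore a nontrivial linear variation of these lengths which preserves their sum and the $W$-component of the endpoint. It preserves the $V$-component as well. Follow the variation until a side disappears.

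By iteration, every polygon can be replaced by one with the same endpoint, the same length and at most $p_0$ sides. Geodesics now exist by compactness, and $d$ is semialgebraic by the Tarski--Seidenberg theorem.

(iii) Let the two sides be $tv$ and $t'v'$. For small $s>0$ put $b=\frac{s^2}{2(t-s)}v'$. By \eqref{conj},
\[
 (tv)\cdot(t'v')=(-b)\cdot\bigl((t-s)v\bigr)\cdot b\cdot\bigl(s(v+v')\bigr)\cdot\bigl((t'-s)v'\bigr).
\]
The norms of the factors on the right add up to $t+t'-(2-\|v+v'\|)s+O(s^2)$. By (i), minimality forces $\|v+v'\|=2$.
\end{proof}

\subsection{Comparison with word length}

We return to the group $G$ of Theorem~\ref{main}. The following is the only result on word metrics which we use.

\begin{theorem}[Stoll {\cite[Section 4]{St}}; see also {\cite[Section 1.3]{Bod}}]
Let $\Lambda$ be a lattice in a simply connected nilpotent Lie group of step at most two, and let $\Sigma$ be a finite symmetric generating set of $\Lambda$. There is $C$ such that $\rho_\Sigma\leq\ell_\Sigma\leq\rho_\Sigma+C$ on $\Lambda$.
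\end{theorem}

For a generating set $S$ of $G$, write $\rho=\rho_{\bar S}$ and $P_S=\conv\pi(\bar S)$. The map $G\to\G$ has finite kernel and cocompact image. Hence there is $C_0$ such that
\begin{equation}\label{rough}
 |\ell_S(g)-\rho(\bar g)|\leq C_0\quad(g\in G),\qquad
 \min_{g\in G}\rho(\bar g^{-1}h)\leq C_0\quad(h\in\G).
\end{equation}
The difference $\rho-d_{P_S}$ can be unbounded, see \cite{BLD}. It is bounded, however, for the following generating sets.

\begin{lemma}\label{realize}
Let $P$ be a polytope with rational vertices. There are an integer $k\geq1$ and a generating set $S$ of $G$ such that $P_S=kP$ and $\rho-d_{kP}$ is bounded on $\G$.
\end{lemma}

\begin{proof}
Take any generating set $S_0$. Choose $k$ such that $\pi(\bar S_0)\subset\frac k2P$ and $(kv,0)\in\bar G$ for every vertex $v$ of $P$. Let $S$ consist of $S_0$ and a finite symmetric set of lifts of all these elements. Then $P_S=kP$ and $\rho\leq d_{kP}$.

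Conversely, consider an $\bar S$-polygon of length $L$ with endpoint $g$. Let $\tau$ be the total length of its sides with directions in $\bar S_0$. Projecting all sides to $V$ changes the endpoint by an element of $W$ of size at most $C\tau$. By Lemma~\ref{geo}(i) and \eqref{box},
\[
 d_{kP}(g)\leq L-\tau/2+C\sqrt\tau\leq L+C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
\step{Step 1.} We show that there is $C_1$ such that
\begin{equation}\label{dilate}
 \rho(\delta_\lambda h)\geq\frac{2\lambda}{\lambda+1}\bigl(\rho(h)-C_1\bigr)\qquad\text{for all }h\in\G,\ \lambda\geq1.
\end{equation}
Take an $\bar S$-polygon of length $L$ with endpoint $\delta_\lambda h$, and multiply all its sides by $\theta=1/\lambda$. By \eqref{endpoint}, the new endpoint is $h\cdot\bigl(0,(\theta-\theta^2)\sum t_iw_i\bigr)$. Therefore
\[
 \rho(h)\leq\theta L+C\sqrt{(1-\theta)L}\leq\frac{1+\theta}2L+C_1,
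\]
which gives \eqref{dilate}.

\step{Step 2.} We bound the depth of $g\in G$. Put $\bar g=(x,y)$, $n=\rho(\bar g)$ and $A=6(C_1+3C_0+1)$. Only finitely many elements have $n<A$, and each has finite depth. Assume then that $n\geq A$, and put $\lambda=1+A/n\leq2$. By \eqref{dilate},
\[
 \rho(\delta_\lambda\bar g)\geq\Bigl(1+\frac A{3n}\Bigr)(n-C_1)\geq n-C_1+\frac A6>n+3C_0.
\]
Choose $g'\in G$ whose image is within $C_0$ of $\delta_\lambda\bar g$. By \eqref{rough}, $\ell_S(g')>\ell_S(g)$. Moreover
\[
 \bar g^{-1}\cdot\delta_\lambda\bar g=\bigl((\lambda-1)x,(\lambda^2-1)y\bigr),
\]
and by \eqref{box} the two components have size $O(1)$ and $O(n)$. Hence $\ell_S(g^{-1}g')\leq C\sqrt n$.

\step{Step 3.} We bound the retreat depth. We may assume that $\rho(\bar g)>C_1$. The curve $\lambda\mapsto\delta_\lambda\bar g$, $\lambda\geq1$, goes to infinity, and $\rho\geq\rho(\bar g)-C_1$ on it. Divide it into arcs of bounded $\rho$-diameter. Approximate the division points by elements of $G$, beginning with $g$, and join consecutive elements by shortest paths in the Cayley graph. By \eqref{rough} these paths have bounded length, and $\ell_S\geq\ell_S(g)-C$ on their union.
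\end{proof}

\begin{remark}\label{abelian}
If $[G,G]$ is finite, then $W=0$ and Step 2 gives $\ell_S(g^{-1}g')\leq C$. Thus $D_S$ is bounded for every $S$. Since \eqref{K} holds in this case, Theorem~\ref{main} is proved for such groups. From now on we assume that $W\neq0$.
\end{remark}

\subsection{Fine polytopes}

Let $N$ be a strictly convex norm on $V$, with closed unit ball $K$. For every $\alpha>0$ there is $\beta(\alpha)\in(0,1)$ with the following property. If $x=\sum t_iv_i$ is a convex combination of points of $K$, then
\begin{equation}\label{bary}
 N(x)\geq1-\beta(\alpha)\quad\Longrightarrow\quad\sum_i t_iN(v_i-x)\leq\alpha.
\end{equation}
Otherwise, a weak limit of counterexamples would be a probability measure on $K$ which is not a point mass and whose barycentre is an extreme point of $K$.

Let $\varpi:V\to U$ be a linear map onto a space of dimension $m\geq1$, and let $0<\eta<1$. A finite set $E\subset K$ is \emph{$\eta$-fine} if $P=\conv(E\cup-E)$ contains $(1+\eta)^{-1}K$. In this case
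\begin{equation}\label{norms}
 N\leq\|\cdot\|\leq(1+\eta)N\leq2N.
\end{equation}
We call $E$ \emph{generic} if any $j\leq m$ distinct points of $E$ have linearly independent images under $\varpi$.

There are generic $\eta$-fine sets of rational points for every $\eta$. Indeed, one can choose the points of a sufficiently dense finite subset of $K$ one at a time in prescribed open sets, and each choice only has to avoid finitely many proper subspaces.

\begin{lemma}\label{fine}
For every $\gamma\in(0,1)$ there is $\eta>0$, depending only on $N$, $m$ and $\gamma$, with the following property. Let $E$ be generic and $\eta$-fine, and let $P=\conv(E\cup-E)$. In any group of the form \eqref{law}, consider a geodesic to a point $(x,y)\neq(0,0)$ with
\[
 \|x\|\leq(1-\gamma)\,d(x,y).
\]
Then the images under $\varpi$ of its directions span $U$.
\end{lemma}

\begin{proof}
Put $\alpha=\gamma/(8m)$ and $\eta=\beta(\alpha)$. We may assume that $d(x,y)=1$. By Lemma~\ref{geo}(iii) and \eqref{norms}, consecutive directions $v,v'$ satisfy $N(\frac{v+v'}2)\geq1-\eta$. Then \eqref{bary} gives $N(v-v')\leq2\alpha$, and so $\|v-v'\|\leq4\alpha$.

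Suppose that the images of the directions lie in a hyperplane of $U$. Since $E$ is generic, there are at most $2(m-1)$ distinct directions. Each of them is joined to the first direction $v_1$ by a chain of fewer than $2m$ steps of size at most $4\alpha$. Hence $\|v_i-v_1\|<\gamma$ for all $i$. As $x$ is a convex combination of the $v_i$, we get $\|x\|>1-\gamma$, a contradiction.
\end{proof}

\section{Dead ends near the commutator subgroup}\label{deep}

\begin{proposition}\label{pockets}
Let $S$ be a generating set of $G$ and let $d=d_{P_S}$. Assume that for almost every $z\in W$ there is a geodesic to $(0,z)$ whose directions span $V$. Then $D_S(n)\geq c\sqrt n$ for all $n\geq1$.
\end{proposition}

\begin{proof}
\step{Step 1.} We choose a point of $W$ at which the multiexponential map is a submersion.

For each finite sequence $v_1,\dots,v_p$ of vertices of $P_S$, consider the polynomial map
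\begin{equation}\label{area}
 \Bigl\{t\in\R^p:\sum_i t_iv_i=0\Bigr\}\longrightarrow W,\qquad t\longmapsto\frac12\sum_{i<j}t_it_j[v_i,v_j].
\end{equation}
By Sard's theorem, almost every $z\in W$ is a regular value of all these countably many maps. The function $y\mapsto d(0,y)$ is semialgebraic, so it is differentiable almost everywhere. Fix a common regular value $z\neq0$ which is a point of differentiability and for which the hypothesis holds.

Put $L=d(0,z)$, and let $(t_1^0v_1)\cdots(t_p^0v_p)$ be a geodesic to $(0,z)$ whose directions span $V$. Then $t\mapsto\Gamma(t_1v_1,\dots,t_pv_p)$ is a submersion at $t^0$. Indeed, its $V$-component is linear and onto. On the kernel of that component, the $W$-component is the map \eqref{area}, whose differential at $t^0$ is onto.

\step{Step 2.} We show that for every $A>0$ there is $C$ such that, for all large $n$,
\begin{equation}\label{above}
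 \rho(x,n^2z+y)\leq nL+C\qquad\text{whenever }|x|\leq A\sqrt n,\quad|y|\leq An.
\end{equation}
Each vertex $v_i$ is the projection of some $s_i=(v_i,w_i)\in\bar S$. Define
\[
 \Phi(t,\e)=\Gamma(t_1v_1,\dots,t_pv_p)\cdot\Bigl(0,\e\sum_i t_iw_i\Bigr).
\]
By Step 1 and the implicit function theorem, there is a smooth map $t(\xi,\zeta,\e)$, defined near $(0,z,0)\in V\times W\times\R$ and having positive components, such that
\[
 \Phi\bigl(t(\xi,\zeta,\e),\e\bigr)=(\xi,\zeta),\qquad t(0,z,0)=t^0.
\]
Let $\psi$ be the sum of its components, so that $\psi(0,z,0)=L$. Formula \eqref{endpoint} gives
\[
 (nt_1s_1)\cdots(nt_ps_p)=\delta_n\Phi(t,1/n),\qquad
 (nt_1s_1^{-1})\cdots(nt_ps_p^{-1})=\delta_{-n}\Phi(t,-1/n).
\]
Both products are $\bar S$-polygons. Therefore, with either choice of the common sign,
\[
 \rho(x,n^2z+y)\leq n\,\psi\Bigl(\pm\frac xn,\ z+\frac y{n^2},\ \pm\frac1n\Bigr).
\]
Average the two inequalities and expand $\psi$ at $(0,z,0)$. The linear terms in the first and third variables cancel, and we obtain
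\[
 \rho(x,n^2z+y)\leq nL+C\,\frac{|x|^2+|y|+1}{n}.
\]
This proves \eqref{above}.

\step{Step 3.} We show that $\rho(0,n^2z)\geq nL-C$ for all large $n$.

Consider an $\bar S$-polygon with endpoint $(0,n^2z)$ and length $L'\leq nL$. Project its sides to $V$. The norms of the projections add up to at most $L'$, and their product is $(0,n^2z+y)$ with $|y|\leq Cn$. By Lemma~\ref{geo}(i) and differentiability at $z$,
\[
 L'\geq n\,d(0,z+y/n^2)\geq nL-C.
\]

\step{Step 4.} Choose $g_n\in G$ whose image is within $C_0$ of $(0,n^2z)$. By Steps 2 and 3, together with \eqref{box} and \eqref{rough}, there is an integer $M\geq0$ such that, for all large $n$,
\begin{equation}\label{almost}
 \ell_S(g_nh)\leq\ell_S(g_n)+M\leq Cn\qquad\text{whenever }\ell_S(h)\leq\sqrt n.
\end{equation}
We finish with an argument from \cite{W1}. Suppose that every element within distance $\sqrt n$ of $g_n$ has depth at most $\sqrt n/(M+1)$. Starting from $g_n$, we can then increase the length $M+1$ times while moving a total distance of at most $\sqrt n$. This contradicts \eqref{almost}. Hence $D_S(Cn)\geq\sqrt n/(M+1)$ for all large $n$. The proposition follows, since $D_S$ is nondecreasing and at least $1$.
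\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and (c)]
Assume that \eqref{U} fails, and let $S$ be any generating set. Only finitely many proper subspaces $U'\subset V$ are spanned by vertices of $P_S$. Each lies in a rational hyperplane, so $[U',U']\neq W$. If $z$ is outside the union of these subspaces $[U',U']$, then by \eqref{Gamma} the directions of every geodesic to $(0,z)$ span $V$. Proposition~\ref{pockets} and Theorem~\ref{upper} give (a).

For (c), apply Lemma~\ref{fine} with $N$ Euclidean, $\varpi$ the identity of $V$, and $\gamma=1/2$. We get a polytope $P$ with rational vertices such that the directions of every geodesic to a point $(0,z)$, $z\neq0$, span $V$. The multiples of $P$ have the same property. By Lemma~\ref{realize}, one of them is of the form $P_S$, and we conclude as before. The remaining assertion of (c) is Remark~\ref{abelian}.
\end{proof}

\section{Generating sets with bounded depth}\label{bounded}

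Throughout this section $U\subset V$ is a rational hyperplane with $[U,U]=W$. Part (b) of Theorem~\ref{main} will follow from the next result.

\begin{theorem}\label{ascent}
There is a polytope $Q\subset V$ with rational vertices such that
\begin{equation}\label{slope}
 \max\{d_Q(gh):d_Q(h)\leq r\}\geq d_Q(g)+\frac r{16}\qquad\text{for all }g\in\G,\ r>0.
\end{equation}
\end{theorem}

\subsection{Construction of the polytope}

Fix a rational vector $e\notin U$ and write $v=\varpi(v)+\kappa(v)e$, with $\varpi(v)\in U$ and $\kappa(v)\in\R$. Put $m=\dim U$. The norm
\[
 N(v)=\sqrt{|\varpi(v)|^2+\kappa(v)^2}+|\kappa(v)|
\]
is strictly convex. Let $K$ be its unit ball. With the notation of \eqref{bary}, put $\gamma=\frac13\beta(\frac1{20})$. Choose $\eta\leq\gamma$ so small that the conclusion of Lemma~\ref{fine} holds.

First choose a generic $\eta$-fine set $E_1\subset K\setminus U$ of rational points, and let $\kappa_0>0$ be the minimum of $|\kappa|$ on $E_1$. Then choose a finite set $E_0\subset K\cap U$ of rational points such that $E=E_0\cup E_1$ is still generic and
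\[
 \conv(E_0\cup-E_0)\supset(1+\kappa_0/2)^{-1}(K\cap U).
\]
This is again done one point at a time. Let $P=\conv(E\cup-E)$, with norm $\|\cdot\|$. By \eqref{norms}, $\|e\|\leq4$.

If $v$ is a vertex of $P$ with $\kappa(v)>0$, then $\kappa(v)\geq\kappa_0$ and $|\varpi(v)|\leq1-\kappa(v)$. Hence
\[
 \|\varpi(v)\|\leq(1+\kappa_0/2)(1-\kappa(v))\leq1-\kappa(v)/2.
\]
Convexity along the segment from $v$ to $\varpi(v)$ now gives
\begin{equation}\label{rim}
 \|tv-se\|\leq t-\frac s2\qquad\text{for }t>0,\quad0\leq s\leq t\kappa(v).
\end{equation}

The polytope $Q$ will be $A_\e P$ for a small rational $\e>0$, where
\[
 A_\e v=\varpi(v)+\e\kappa(v)e.
\]
It is convenient to keep $P$ fixed and to vary the bracket. For $0\leq\e\leq1$, let $\G_\e$ be the group \eqref{law} with bracket
\[
 [v,v']_\e=[A_\e v,A_\e v'],
\]
and let $d_\e$ be the function $d_P$ of $\G_\e$. For $\e>0$, the map $(x,y)\mapsto(A_\e x,y)$ is an isomorphism $\G_\e\to\G$ which carries $d_\e$ to $d_{A_\e P}$.

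All these brackets agree on $U$, and $[U,U]=W$. Thus $\G_0$ is also of the form \eqref{law}, and
\begin{equation}\label{uniform}
 d_\e(x,y)\leq C\bigl(|x|+|y|^{1/2}\bigr),\qquad|[e,v]_\e|\leq C\e\|v\|,
\end{equation}
with $C$ independent of $\e\in[0,1]$.

\subsection{Two ways of shortening a geodesic}

Products in this subsection are taken in $\G_\e$. We begin with almost straight geodesics.

\begin{lemma}\label{straight}
Let $0\leq\e\leq1$, and let $g=(x,y)$ satisfy $\|x\|>(1-2\gamma)d_\e(g)$. Then, for all sufficiently small $s>0$,
\[
 d_\e\bigl(g\cdot(-sx/\|x\|)\bigr)\leq d_\e(g)-s/2.
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $d_\e(g)=1$. Since $\|x\|\leq1$, it is enough to prove that $d_\e(g\cdot(-sx))\leq1-s/2$ for small $s$.

Let $(t_1v_1)\cdots(t_pv_p)$ be a geodesic to $g$. By \eqref{norms}, $N(x)\geq1-3\gamma$. Hence \eqref{bary} and \eqref{norms} give
\begin{equation}\label{close}
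 \sum_j t_j\|v_j-x\|\leq\frac1{10}.
\end{equation}
Choose $i$ with $\|v_i-x\|\leq1/10$, and let $0<s\leq\min(t_i,1/2)$. Replace the side $t_iv_i$ by $t_iv_i-sx$, whose norm is at most $t_i-9s/10$.

By \eqref{close}, the vector $r_i$ in \eqref{vary} has the form $\theta x+q$, with $\theta\in\R$ and $\|q\|\leq1/10$. So the new product equals
\[
 g\cdot(-sx)\cdot(0,-s[x,q]_\e).
\]
Its $V$-component is $(1-s)x$. By \eqref{conj}, conjugating the whole product by $b=sq/(1-s)$ removes the last factor. This costs $2\|b\|\leq2s/5$. Lemma~\ref{geo}(i) gives
\[
 d_\e(g\cdot(-sx))\leq1-\frac{9s}{10}+\frac{2s}5=1-\frac s2.\qedhere
\]
\end{proof}

For the remaining geodesics we use the rim of the polytope, through \eqref{rim}.

\begin{lemma}\label{curved}
There is $\e_0>0$ such that the following holds for $0<\e\leq\e_0$. Let $g=(x,y)$ satisfy $\|x\|\leq(1-\gamma)d_\e(g)$ and $\kappa(x)\neq0$, and let $\sigma$ be the sign of $\kappa(x)$. Then, for all sufficiently small $s>0$,
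\[
 d_\e\bigl(g\cdot(-s\sigma e)\bigr)\leq d_\e(g)-s/4.
\]
\end{lemma}

\begin{proof}
Applying a dilation, possibly with negative ratio, we may assume that $d_\e(g)=1$ and $\sigma=1$. Take a geodesic to $g$ with at most $p_0$ sides.

\step{Step 1.} There is $c>0$ such that, for all small $\e$, every such geodesic has $m$ sides of length at least $c$ whose directions project to a basis of $U$.

Suppose not. Then there are $\e_j\to0$ and geodesics as above in $\G_{\e_j}$, with endpoints $g_j$, for which the directions of the sides of length at least $1/j$ do not project to a spanning set of $U$. After passing to a subsequence, the sequence of directions is independent of $j$ and the lengths of the sides converge. Discard the sides whose lengths tend to zero. We obtain a polygon of length $1$ in $\G_0$, whose directions do not project to a spanning set of $U$. Its endpoint $g_\infty=\lim g_j$ satisfies $\|\pi(g_\infty)\|\leq1-\gamma$.

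This polygon is a geodesic in $\G_0$. Indeed, suppose that a polygon of length $L<1$ has endpoint $g_\infty$ in $\G_0$. Its endpoint in $\G_{\e_j}$ tends to $g_\infty$. By \eqref{uniform}, $d_{\e_j}(g_j)\leq L+o(1)$, which is impossible. We have thus contradicted Lemma~\ref{fine} for the group $\G_0$.

\step{Step 2.} We show that errors in $W$ can be corrected at linear cost, uniformly in $\e$.

Split every side of the geodesic into two equal halves. Let $a_1v_1,\dots,a_mv_m$ be the first halves of the sides found in Step 1, so that $a_j\geq c/2$. The linear map
\[
 U^m\to W,\qquad(b_1,\dots,b_m)\mapsto\sum_j[v_j,b_j]_\e,
\]
is onto for $\e=0$, because the $\varpi(v_j)$ span $U$ and $[U,U]=W$. There are only finitely many possible tuples $(v_1,\dots,v_m)$. Hence, for all small $\e$, the map has a right inverse whose norm is bounded independently of $\e$ and of the geodesic.

Given $w\in W$, choose accordingly $b_j\in U$ with $\sum_j[v_j,b_j]_\e=w$ and $\sum_j\|b_j\|\leq C|w|$. Replace each factor $a_jv_j$ by
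\[
 (-b_j/a_j)\cdot(a_jv_j)\cdot(b_j/a_j).
\]
By \eqref{conj}, this multiplies the product by $(0,w)$, whatever the other factors are. It increases the sum of the norms by at most $C|w|$.

\step{Step 3.} Since $\kappa(x)>0$, some side has a direction $v$ with $\kappa(v)>0$. Let $tv$ be its second half, and replace it by $tv-se$, where $0<s\leq t\kappa(v)$. By \eqref{rim}, the sum of the norms drops by at least $s/2$. By \eqref{vary}, the new product is
\[
 g\cdot(-se)\cdot(0,-s[e,r]_\e)\qquad\text{with }\|r\|\leq1.
\]
The central error has size at most $C\e s$, by \eqref{uniform}. Correcting it as in Step 2, we get
\[
 d_\e(g\cdot(-se))\leq1-s/2+C\e s.
\]
The constant $C$ does not depend on $g$ or $\e$, so it suffices to require also that $C\e_0\leq1/4$.
\end{proof}

\subsection{From local to global ascent}

\begin{proof}[Proof of Theorem~\ref{ascent}]
Fix a rational $\e\in(0,\e_0]$ and put $Q=A_\e P$. It is enough to prove \eqref{slope} for $d=d_\e$ in $\G_\e$.

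\step{Step 1.} For every $g=(x,y)$ there are $v\in V$ with $\|v\|=1$ and $s_0>0$ such that
\begin{equation}\label{local}
 d(g\cdot(sv))\geq d(g)+s/16\qquad\text{for }0\leq s\leq s_0.
\end{equation}
If $g$ is the identity, any unit vector works. Otherwise we distinguish two cases. In both, the function $f(s)=d(g\cdot(sv))$ is $1$-Lipschitz, so it suffices to prove that $f'\geq1/16$ almost everywhere on some interval $(0,s_0)$.

Suppose that $\|x\|>(1-2\gamma)d(g)$, and take $v=x/\|x\|$. For small $s>0$, the point $g\cdot(sv)$ satisfies the same strict inequality, and its $V$-component is a positive multiple of $v$. Lemma~\ref{straight}, applied at this point, gives $f(s-\tau)\leq f(s)-\tau/2$ for small $\tau>0$. Hence $f'(s)\geq1/2$ wherever the derivative exists.

Suppose instead that $\|x\|\leq(1-2\gamma)d(g)$. Choose $\sigma=\pm1$ with $\sigma\kappa(x)\geq0$, and take $v=\sigma e/\|e\|$. For small $s>0$, the point $g\cdot(sv)$ satisfies the hypotheses of Lemma~\ref{curved} with the sign $\sigma$, even when $\kappa(x)=0$. Therefore $f'(s)\geq1/(4\|e\|)\geq1/16$ wherever the derivative exists.

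\step{Step 2.} Fix $g$ and $R>0$, and let $M(r)$ be the maximum in \eqref{slope}. Let $r_*$ be the supremum of the numbers $r\in[0,R]$ such that $M(r)\geq d(g)+r/16$. Since $M$ is nondecreasing, this inequality holds at $r_*$. If $r_*<R$, apply \eqref{local} at a point $gh$ realizing $M(r_*)$. We get $M(r_*+s)\geq M(r_*)+s/16$ for small $s>0$, contrary to the definition of $r_*$. Hence $r_*=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Apply Lemma~\ref{realize} to the polytope $Q$ of Theorem~\ref{ascent}, and let $S$ and $k$ be as in that lemma. The function $d_{kQ}=d_Q/k$ also satisfies \eqref{slope}, and it differs from $\rho$ by a bounded amount. By \eqref{rough}, there is $C$ such that for every $g\in G$ and $r>0$ we can find $g'\in G$ with
\[
 \ell_S(g^{-1}g')\leq r+C,\qquad\ell_S(g')\geq\ell_S(g)+\frac r{16}-C.
\]
Taking $r=16(C+1)$, we see that every element of $G$ has depth at most $17C+16$.
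\end{proof}

\end{document}
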